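\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thm}{Theorem}

\newcommand{\ra}{\rightarrow}
\newcommand{\CO}{\mathcal{CO}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\St}{\operatorname{St}}

\begin{document}

\title[Classification of marked chain-order polytopes]{The unimodular classification of marked chain-order polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Marked chain-order polytopes, unimodular equivalence, comparability graphs, Gelfand-Tsetlin poset}

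\begin{abstract}
We classify marked chain-order polytopes up to unimodular equivalence, for arbitrary marked posets and arbitrary decompositions: two of them are equivalent if and only if the normal forms of their posets are related by five explicit moves. We deduce that the equivalence problem is graph isomorphism complete, and we count the polytopes and the toric varieties obtained from the Gelfand-Tsetlin poset with a regular marking.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Marked chain-order polytopes}
Stanley's order and chain polytopes \cite{Sta86} were extended to marked posets $(P,A,\lambda)$ by Ardila, Bliem and Salazar \cite{ABS11}. Fang and Fourier \cite{FF16} interpolated between the two. For a decomposition $P\setminus A=U_1\sqcup U_2$, their polytope $\CO_{U_1,U_2}(\lambda)$ has order conditions on $U_1$ and chain conditions on $U_2$. They required the decomposition to be \emph{admissible}, meaning that $U_2$ is an order ideal of $P\setminus A$. Arbitrary decompositions were introduced by Fang, Fourier, Litza and Pegel \cite{FFLP20}. All polytopes of one marked poset share their Ehrhart polynomial, which raises the question of which of them are unimodular equivalent.

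\subsection*{Earlier work}
Hibi and Li \cite{HL16} proved that the order and the chain polytope of a poset are unimodular equivalent exactly when it has no induced subposet $X=\{a,b\prec q\prec c,d\}$. Fourier \cite{Fou16} treated the marked case. The main theorem of \cite{FF16} concerns two admissible decompositions of one regular marked poset which are nested, $U_1\subset V_1$. It states that the polytopes are equivalent if and only if $U_1$ and $V_1$ contain the same star elements. A sufficient condition for arbitrary decompositions is given in \cite{FFLP20}. Recently Fourier \cite{Fou26a,Fou26b} computed the facet gaps in the admissible family, and proved the monotonicity of its face numbers and the Hibi-Li conjecture with its equality case; see also Goel \cite{Goe26}.

These criteria compare polytopes of a single poset, and they prove inequivalence by counting faces. This cannot suffice in general: Section~\ref{sec:GT} contains inequivalent polytopes of one marked poset with isomorphic normal fans.

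\subsection*{The classification}
We remove all four hypotheses from the theorem of Fang and Fourier. The decompositions need not be admissible or nested, and the two marked posets need not be regular or equal.

Every marked poset has a \emph{normal form}, obtained by discarding redundant relations and cutting the Hasse diagram at the marked elements (Section~\ref{sec:normal}). On it we consider five moves (Definition~\ref{def:moves}). A \emph{switch} moves a non-star element from $U_1$ to $U_2$, or undoes this. A \emph{shift} translates the marking of a connected component, and a \emph{reflection} turns a component upside down. A \emph{twist} or a \emph{flip} reverses the order inside a suitable autonomous subset. The main result is

\begin{thm}
Two marked chain-order polytopes are unimodular equivalent if and only if their normal forms are related, up to isomorphism, by switches, shifts, reflections, twists and flips.
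\end{thm}

If the normal form has only trivial autonomous sets of unmarked elements, we call it \emph{prime}. Star elements, taken relative to the decomposition as in \cite{FFLP20}, then give the whole answer.

\begin{thm}
Two prime normal forms give unimodular equivalent polytopes if and only if, after shifts and reflections, an isomorphism of marked posets matches their sets of star elements.
\end{thm}

The proof does not count faces. We recover the maximal chains of the poset from the positive linear relations among the facet normals. From the chains we recover the unmarked elements and then the marking. What remains undetermined is a transitive orientation of the comparability graph, and we analyse it with Gallai's theorem \cite{Gal67}.

\subsection*{Applications}
Isomorphism problems for general polytopes are at least as hard as graph isomorphism \cite{KS03,LC25}. Our polytopes may have exponentially many vertices and facets, but the classification gives a complete invariant of polynomial size.

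\begin{thm}
Deciding, from the marked posets and decompositions, whether two marked chain-order polytopes are unimodular equivalent is polynomial-time equivalent to graph isomorphism. This remains true for two admissible decompositions of one marked poset.
\end{thm}

For the Gelfand-Tsetlin poset $P_n$, Fang and Fourier bounded the number of classes of admissible polytopes by $2^{n-2}$. Every decomposition of $P_n$ gives a toric degeneration of the flag variety of $\mathrm{SL}_{n+1}$. Makhlin \cite{Mak22} asked how many different ones arise, and found that for $\mathrm{SL}_5$ the number lies between $6$ and $8$. Put
$$t_n=\tfrac12\left(2^{\binom{n-1}{2}}+2^{\lfloor (n-1)^2/4\rfloor}\right).$$

\begin{thm}
Let $n\geq2$ and $\lambda_0>\dots>\lambda_n$. The admissible decompositions of $P_n$ give exactly $2^{n-2}$ unimodular equivalence classes. All decompositions together give $t_n$ classes if $\lambda_k+\lambda_{n-k}$ is independent of $k$, and $2^{\binom{n-1}{2}}$ classes otherwise. They give exactly $t_n$ toric varieties up to isomorphism.
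\end{thm}

In particular the number for $\mathrm{SL}_5$ is $t_4=6$.

\subsection*{Organization of the paper}
Section~\ref{sec:def} contains the definitions and the normal form, and Section~\ref{sec:moves} the moves. Sections~\ref{sec:rec} and~\ref{sec:orient} reconstruct the poset from the polytope. The classification is concluded in Section~\ref{sec:iso}. Section~\ref{sec:GI} treats complexity and Section~\ref{sec:GT} the Gelfand-Tsetlin poset.

\section{Definitions}\label{sec:def}

\subsection{Notations on posets}
All posets are finite, and $p\ra q$ means that $q$ covers $p$. A non-empty subset $M$ is \emph{autonomous} if each element outside $M$ is below all of $M$, above all of $M$, or incomparable to all of $M$. Singletons are autonomous.

The maximal chains meeting an autonomous set $M$ are the unions of three independently chosen parts: a maximal chain of the set of elements below $M$, one of $M$, and one of the set of elements above $M$. We use this fact throughout.

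\subsection{Marked posets and associated polytopes}
A \emph{marked poset} $(P,A,\lambda)$ consists of a poset $P$, a subset $A$ containing all extremal elements, and an order-preserving map $\lambda:A\ra\mathbb Z$. Together with any decomposition $P\setminus A=U_1\sqcup U_2$ we call it a \emph{decomposed poset}, denoted by a single letter $R$. The elements of $U_1$ are \emph{order elements} and those of $U_2$ are \emph{chain elements}.

A \emph{segment} is a saturated chain
$$\gamma:\quad a\ra p_1\ra\dots\ra p_r\ra b,\qquad r\geq0,\quad a,b\in A\cup U_1,\quad p_i\in U_2,$$
which is not contained in $A$. It \emph{starts} at $a$ and \emph{ends} at $b$. We call $a,b$ its \emph{endpoints} and the $p_i$ its \emph{inner elements}. Let $\cF$ be the set of all chain elements and all segments. With the convention $x_a=\lambda_a$ for $a\in A$, define affine functions on $\mathbb R^{P\setminus A}$ by
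$$s_p=x_p\quad(p\in U_2),\qquad s_\gamma=x_b-x_a-x_{p_1}-\dots-x_{p_r}.$$

\begin{definition}[\cite{FF16,FFLP20}]
The \emph{marked chain-order polytope} of $R$ is
$$\CO(R)=\CO_{U_1,U_2}(\lambda)=\{x\in\mathbb R^{P\setminus A}\mid s_f(x)\geq0\text{ for all }f\in\cF\}.$$
\end{definition}

It is a lattice polytope \cite{FFLP20}. Two lattice polytopes are \emph{unimodular equivalent}, written $\cong$, if one is mapped onto the other by an affine isomorphism of their affine hulls which is bijective on lattice points.

\subsection{The normal form}\label{sec:normal}
First add to $P$ the relations $a\preceq b$ for all $a,b\in A$ with $\lambda_a\leq\lambda_b$, and let $P^\lambda$ be the poset of classes of the resulting preorder. All marked elements of one value $t$, and all elements lying between two of them, become a single marked element of value $t$. The other classes are singletons and keep their type. The marked elements of $P^\lambda$ form a chain with strictly increasing marking.

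Next delete the marked elements from the Hasse diagram of $P^\lambda$, and let $V$ be a connected component of what remains. For each marked $a$ covered by elements of $V$, attach below these elements a new minimal element with value $\lambda_a$. For each marked $b$ covering elements of $V$, attach above these elements a new maximal element with value $\lambda_b$. This creates no transitive edges, so the result is a Hasse diagram. The disjoint union over all $V$ is the \emph{normal form} $R^\circ$.

A decomposed poset is \emph{split} if its marked elements are exactly its extremal elements and every maximal chain contains an unmarked element. A normal form is split, and it has two further properties.
\begin{enumerate}
\item[(N1)] Each element covers at most one marked element and is covered by at most one. So a maximal chain is determined by its unmarked elements.
\item[(N2)] In each component the unmarked elements form a connected poset, the minimal elements have distinct values, and so do the maximal elements.
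\end{enumerate}

The description of the facets below is due to Pegel \cite{Peg18} when $U_2=\emptyset$. In \cite{FFLP20} it is proved for ranked posets and conjectured in general. We need it without restriction and include a proof, which uses the transfer map of \cite{Sta86,FFLP20}.

\begin{proposition}\label{prop:facets}
We have $\CO(R)\cong\CO(R^\circ)$. The polytope $\CO(R^\circ)$ is full-dimensional, and its inequalities $s_f\geq0$ define pairwise distinct facets.
\end{proposition}

\begin{proof}
A point $x$ lies in $\CO(R)$ if and only if there are intervals $[y_p^-,y_p^+]$, $p\in P$, with
$$y_p^-=y_p^+=x_p\ \ (p\in A\cup U_1),\qquad y_p^+-y_p^-=x_p\geq0\ \ (p\in U_2),\qquad y_p^+\leq y_q^-\ \ (p\prec q).$$
One direction follows by telescoping. For the other, set recursively $y_q^-=\max_{p\ra q}y_p^+$ for $q\in U_2$. This description shows that passing to $P^\lambda$ only drops constant integral coordinates. Passing on to $R^\circ$ changes none of the functions $s_f$. It therefore remains to prove the second assertion for $P^\lambda$.

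Let $y:P^\lambda\ra\mathbb R$ be an order-preserving extension of the marking. Put $x_p=y_p$ for $p\in U_1$, and $x_p=y_p-\max_{q\ra p}y_q$ for $p\in U_2$. For a segment $\delta:q_0\ra\dots\ra q_{t+1}$ we get
\begin{equation}\label{eq:slack}
s_\delta(x)=(y_{q_{t+1}}-y_{q_t})+\sum_{i=1}^t\Big(\max_{q\ra q_i}y_q-y_{q_{i-1}}\Big).
\end{equation}
If $y$ is strictly order-preserving, all $s_f(x)$ are positive, so the polytope is full-dimensional. Lowering one coordinate $x_p$, $p\in U_2$, to zero gives a point of the polytope at which only $s_p$ vanishes.

Now fix a segment $\gamma:p_0\ra\dots\ra p_{r+1}$. The ideals $I_i=\{q\mid q\prec p_{i+1}\}$ satisfy $I_{i-1}\subset I_i\setminus\{p_i\}$, and $p_i$ is maximal in $I_i$. Hence there is a linear extension in which each $I_i$, $0\leq i\leq r$, is an initial part ending with $p_i$, and $p_{r+1}$ directly follows $p_r$. The marked elements form a chain with strictly increasing values, and $p_r,p_{r+1}$ are not both marked. So we can choose $y$ strictly increasing along this extension, except that $y_{p_r}=y_{p_{r+1}}$. Then all $s_p(x)$ are positive, and \eqref{eq:slack} vanishes only for $\delta=\gamma$.
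\end{proof}

\subsection{Star elements and bundles}
Let $R$ be split and let $M$ be an autonomous set of unmarked elements. An \emph{entrance} of $M$ is a saturated chain $a\ra p_1\ra\dots\ra p_r$, with $r\geq0$, $a\in A\cup U_1$ and $p_i\in U_2$, whose top is maximal among the elements below $M$. An \emph{exit} $p_1\ra\dots\ra p_r\ra b$ is defined dually. To an entrance and an exit we attach the functions
$$\ell^-=x_a+x_{p_1}+\dots+x_{p_r}\qquad\text{and}\qquad\ell^+=x_b-x_{p_1}-\dots-x_{p_r},$$
respectively. Let $d(M)$ be the number of entrances and $u(M)$ the number of exits. A maximal chain meeting $M$ contains exactly one of each. For an order element $q$, the numbers $d(q)$ and $u(q)$ count the segments ending and starting at $q$.

\begin{definition}
An order element $q$ is a \emph{star element} if $d(q)\geq2$ and $u(q)\geq2$. We write $\St(R)$ for the set of star elements and call $R$ \emph{saturated} if $\St(R)=U_1$.
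\end{definition}

These are the chain-order star elements of \cite{FFLP20}. The \emph{bundle} $\cB(f)$ of an element or segment $f$ is the set of maximal chains containing $f$.

\begin{lemma}\label{lem:sat}
A split $R$ is saturated if and only if there are no distinct segments $\gamma,\delta$ with $\cB(\delta)\subset\cB(\gamma)$.
\end{lemma}

\begin{proof}
If $\gamma$ is the only segment ending at $q\in U_1$, then $\cB(\delta)\subset\cB(\gamma)$ for every $\delta$ starting at $q$. The case $u(q)=1$ is dual. Conversely, let $\cB(\delta)\subset\cB(\gamma)$ with $\delta\neq\gamma$. The two segments lie on a common chain, say with $\gamma$ below $\delta$. Then $\gamma$ ends at an order element $q$. In a maximal chain through $\delta$ we may replace the part below $q$ by any other, and the result still contains $\gamma$. Hence $d(q)=1$.
\end{proof}

\section{The moves}\label{sec:moves}

\begin{definition}\label{def:moves}
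Let $R$ be split. In (4) and (5), $M$ is an autonomous set of unmarked elements.
\begin{enumerate}
\item A \emph{switch} moves an unmarked element $q$ with $d(q)=1$ or $u(q)=1$ from $U_1$ to $U_2$, or from $U_2$ to $U_1$.
\item A \emph{shift} adds an integer to all values of $\lambda$ on one connected component.
\item A \emph{reflection} replaces one component by its dual poset and its marking by the negative.
\item If $d(M)=u(M)=1$, the \emph{twist} of $M$ reverses all relations inside $M$.
\item Let $B_1,\dots,B_k$, $k\geq0$, be pairwise disjoint and incomparable autonomous subsets of $M$ whose union contains $M\cap U_1$. Suppose that, for each $i$, the elements of $M\setminus B_i$ comparable to $B_i$ form a chain. The \emph{flip} reverses all relations inside $M$ except those inside a single $B_i$.
\end{enumerate}
\end{definition}

Switches come from \cite{FF16,FFLP20}. The twist is a poset version of Whitney's twist of a graph \cite{Whi33}. The flip with $k=0$ goes back to Stanley's observation that a chain polytope depends only on the comparability graph \cite{Sta86}.

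\begin{example}\label{ex:slide}
If $M$ is the ordinal sum of a set $B_1$ and a chain element $p$, the flip slides $p$ to the other side of $B_1$. If $M=\{a,b,c,d\}$ has the relations $a\prec c\succ b\prec d$ and $a$ is its only order element, then $M$ can be flipped with $B_1=\{a\}$.
\end{example}

\begin{proposition}\label{prop:moves}
Each move preserves $\CO(R)$ up to unimodular equivalence. Twists and flips preserve the maximal chains as sets, and the family of bundles of segments with multiplicities. In particular they preserve saturation.
\end{proposition}

\begin{proof}
In each case we give a unimodular map which matches the functions $s_f$. Coordinates that are not mentioned are fixed.

For a switch of $q\in U_1$ with $d(q)=1$, use $x_q\mapsto x_q-\ell^-$. The segment ending at $q$ is matched with the new chain element $q$, and each segment starting at $q$ with its extension by the entrance. If $u(q)=1$, use $x_q\mapsto\ell^+-x_q$. For a shift by $t$ or a reflection, use $x_q\mapsto x_q+t$ or $x_q\mapsto-x_q$ on the order elements of the component.

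Twists and flips preserve the comparability graph, hence the maximal chains. Segments without an endpoint in $M$ are unchanged as sets.

For a twist, use $x_q\mapsto\ell^-+\ell^+-x_q$ for $q\in M\cap U_1$. A segment inside $M$ is matched with its reverse. A segment made of the entrance and a chain in $M$ is matched with the reversed chain followed by the exit, and vice versa. Bundles are preserved because every maximal chain meeting $M$ contains both the entrance and the exit.

For a flip, let $D_i$ and $E_i$ be the chains of elements of $M$ below and above $B_i$. They consist of chain elements. Use
$$x_q\mapsto x_q-\sum_{p\in D_i}x_p+\sum_{p\in E_i}x_p\qquad(q\in B_i\cap U_1).$$
A segment with both endpoints in $M$ lies in one $B_i$ and is unchanged. In a segment with exactly one endpoint in $B_i$, the part $D_i$ is replaced by $E_i$ or conversely. Bundles are preserved because every maximal chain meeting $B_i$ contains $D_i\cup E_i$.

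The last assertion follows from Lemma~\ref{lem:sat}.
\end{proof}

\section{Recovering the elements and the marking}\label{sec:rec}

In this section $R$ and $R'$ are saturated normal forms, and primes refer to $R'$. For a maximal chain $c$, let $\alpha(c)$ and $\beta(c)$ be the values of $\lambda$ at its bottom and top. Its \emph{height} is $h(c)=\beta(c)-\alpha(c)$. If $\cF(c)$ denotes the set of chain elements and segments contained in $c$, then
\begin{equation}\label{eq:height}
\sum_{f\in\cF(c)}s_f=h(c).
\end{equation}
By (N1) we may regard maximal chains as sets of unmarked elements.

\begin{definition}
A \emph{correspondence} from $R$ to $R'$ is a bijection between their unmarked elements which maps $U_1$ onto $U_1'$, the maximal chains onto the maximal chains, and the bundles of segments onto the bundles of segments.
\end{definition}

\subsection{The unmarked elements}

\begin{proposition}\label{prop:corr}
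If the normal fans of $\CO(R)$ and $\CO(R')$ are isomorphic as lattice fans, there is a correspondence from $R$ to $R'$. If $\CO(R)\cong\CO(R')$, there is one which preserves heights.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:facets}, the linear parts of the $s_f$ are the primitive inner facet normals. An isomorphism of fans thus gives a bijection $\tau:\cF\ra\cF'$ preserving all linear relations among the linear parts. A unimodular equivalence $\Psi$ gives such a bijection with $s'_{\tau(f)}\circ\Psi=s_f$.

\smallskip\noindent\textbf{Step 1: maximal chains.}
Suppose that $\sum m_fs_f$ is constant, where the $m_f\geq0$ are not all zero. The coefficient of $x_p$, $p\in U_2$, gives $m_p=\sum_{\gamma\ni p}m_\gamma$. The coefficient of $x_q$, $q\in U_1$, shows that the segments ending at $q$ and those starting at $q$ have the same total weight. So the support of $m$ contains a segment, this segment extends within the support to a maximal chain $c$, and the support contains $\cF(c)$.

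No set $\cF(c)$ contains another. By \eqref{eq:height}, these sets are therefore exactly the minimal supports of such relations. Hence $\tau$ induces a bijection of maximal chains, which preserves heights if $\tau$ comes from $\Psi$. We identify the maximal chains of $R$ and $R'$ in this way. Then $\cB(\tau(f))=\cB(f)$.

\smallskip\noindent\textbf{Step 2: segments and chain elements.}
The bundle of a chain element contains the bundle of a segment. By Lemma~\ref{lem:sat}, the bundles of segments are thus the inclusion-minimal members of the family $(\cB(f))_{f\in\cF}$, and each belongs to exactly one segment. So $R$ and $R'$ have the same bundles of segments. Removing one copy of each from the family, we see that they have equally many chain elements with any given bundle.

\smallskip\noindent\textbf{Step 3: order elements.}
Identify each segment of $R$ with the segment of $R'$ having the same bundle. A maximal chain is now a set of segments, arranged in one sequence in $R$ and in another in $R'$. Let $q_1\prec'\dots\prec'q_m$, $m\geq1$, be the order elements of $R'$ with a given bundle $\cB$. We find $m$ order elements of $R$ with this bundle.

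Give a segment occurring in a member of $\cB$ the colour $t\in\{0,\dots,m\}$ if, in $R'$, exactly $t$ of the $q_i$ lie weakly below its start. In a member of $\cB$, the segments of one colour may be replaced by those of any other member. Fix $c_0\in\cB$, and call a segment of $c_0$ \emph{special} if some $q_i$ is one of its endpoints in $R'$. All $m+1$ colours occur among the special segments. Reading $c_0$ in $R$ from the first special segment to the last, we pass at least $m$ order elements $z$ at which the colour changes. We claim that $\cB(z)=\cB$ for each of them.

Let $c\in\cB$, and let $t$ be the colour of the segment of $c_0$ ending at $z$. Replace the segments of colour $t$ in $c$ by those of $c_0$. The new chain contains $z$. Its segment starting at $z$ is not one of the inserted ones, because the segment of $c_0$ starting at $z$ has another colour. So that segment belongs to $c$, and $c\in\cB(z)$.

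Conversely, let $c\in\cB(z)$, and let $\tilde c$ follow $c_0$ below $z$ and $c$ above $z$. It contains the first special segment, so $\tilde c\in\cB$. The last special segment $\delta$ lies above $z$. Suppose that in $R'$ it ends at $q_i$; the case where it starts there is the same. Then $\tilde c$ also has a segment which ends at $q_i$ in $R'$. This is not a segment of $c_0$ below $z$, since $\delta$ is the only segment of $c_0$ ending at $q_i$. So it belongs to $c$, and $c\in\cB$.

\smallskip
By symmetry, $R$ and $R'$ have equally many order elements with any given bundle. Any bijection of unmarked elements which preserves types and bundles is the required correspondence.
\end{proof}

\subsection{The marking}

\begin{proposition}\label{prop:marks}
Let $\sigma$ be a height-preserving correspondence from $R$ to $R'$. After shifts and reflections of $R$, it extends to a bijection of all elements which preserves maximal chains, minimal elements, maximal elements and the marking.
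\end{proposition}

\begin{proof}
Two elements are comparable exactly when their bundles meet. By (N2), $\sigma$ respects components, so we may assume that $R$ and $R'$ are connected. Identify their sets $V$ of unmarked elements through $\sigma$. Since $\beta-\alpha=\beta'-\alpha'$, we have two functions on maximal chains,
$$\varphi=\alpha'-\alpha=\beta'-\beta,\qquad\psi=\alpha'+\beta=\alpha+\beta'.$$
It suffices to show that one of them is constant. Indeed, a shift, or a reflection and a shift, then gives $\alpha=\alpha'$ and $\beta=\beta'$. By (N2) we can then match the minimal elements by their values, and likewise the maximal ones.

\smallskip\noindent\textbf{Claim.} For each $v\in V$, one of $\varphi,\psi$ is constant on $\cB(v)$.

\begin{proof}[Proof of the claim]
Divide the other elements of $V$ comparable to $v$ into sets $V_{--}$, $V_{-+}$, $V_{+-}$, $V_{++}$. The first sign records whether the element is below or above $v$ in $R$, and the second does so in $R'$. The parts of a chain below and above $v$ are independent in each poset. So $\cB(v)$ is the direct product of its four families of traces on these sets.

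The function $\alpha$ depends only on the traces $S$ on $V_{--}$ and $T$ on $V_{-+}$. Fix the other two traces. Then $\beta$ is fixed, $\alpha'$ depends only on $S$, and $\beta'$ depends only on $T$. Hence $\alpha=\beta+\alpha'-\beta'$ has the form $\alpha_1(S)+\alpha_2(T)$. If $V_{--}\cup V_{-+}$ is empty, $\alpha$ is constant. Otherwise take a minimal element $w$ of this set in $R$, say $w\in V_{--}$, and a trace $S$ containing $w$. For every $T$, the lowest unmarked element of the chain is $w$. By (N1), $\alpha(S,T)$ does not depend on $T$, so $\alpha_2$ is constant.

Thus $\alpha$ depends on just one of the four factors, and the same holds for $\beta,\alpha',\beta'$. The factors of $\alpha$ and $\beta$ are different, and so are those of $\alpha'$ and $\beta'$. A decomposition of $h$ into a sum of functions of the four factors is unique up to constants. Therefore the unordered pairs $\{-\alpha,\beta\}$ and $\{-\alpha',\beta'\}$ agree up to additive constants, which is the claim.
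\end{proof}

Call $v$ \emph{positive} if only $\varphi$ is constant on $\cB(v)$, \emph{negative} if only $\psi$ is, and \emph{neutral} if both are. Suppose that positive and negative elements both exist. Take a shortest path $z_0,\dots,z_k$ in the comparability graph of $V$ from a positive to a negative element. It is an induced path, and its inner vertices are neutral. So on the chains through any one of its edges both $\varphi$ and $\psi$ are constant, and hence so are $\alpha+\beta=\psi-\varphi$ and $\alpha'+\beta'=\psi+\varphi$.

Let $\{v,w\}$ be an edge of the path. Vary the part of a chain on the side of $v$ opposite to $w$. This shows that on $\cB(v)$ the function $\alpha$ is constant if $v\prec w$, and $\beta$ is constant if $v\succ w$. The same holds in $R'$. Consequently $\varphi$ is constant on $\cB(v)$ if the two posets orient the edge alike, and $\psi$ is constant on $\cB(v)$ if they do not. So the first edge is oriented alike and the last is not. This is impossible, because every poset orients an induced path alternately.

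Hence one of $\varphi,\psi$ is constant on every $\cB(v)$. As $V$ is connected, it is constant.
\end{proof}

\section{Recovering the order}\label{sec:orient}

\begin{proposition}\label{prop:orient}
Let $R,R'$ be saturated split decomposed posets on the same set. Suppose that they have the same minimal elements, maximal elements, marking, decomposition, maximal chains and bundles of segments. Then twists and flips transform $R$ into a decomposed poset isomorphic to $R'$.
\end{proposition}

The proof occupies this section. By Proposition~\ref{prop:moves}, the hypotheses persist when $R$ is twisted or flipped. For a segment $\gamma$ of $R$, let $\gamma'$ be the segment of $R'$ with the same bundle. Let $\overline\gamma$ be the intersection of all chains in this bundle.

\subsection{Properties shared by corresponding segments}
An autonomous set of unmarked elements is \emph{wide} if none of its elements is comparable to all its other elements. It then has at least two minimal and two maximal elements.

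Let $N$ be an autonomous set of unmarked elements. A segment meeting $N$ is \emph{open below} $N$ if it starts below $N$ and $d(N)\geq2$. It is \emph{open above} $N$ if it ends above $N$ and $u(N)\geq2$.

\begin{lemma}\label{lem:shared}
Let $B$ and $N$ be sets of unmarked elements, autonomous in both posets.
\begin{enumerate}
\item If $B$ is wide, then $\gamma$ meets $B$ if and only if $\gamma'$ does, and $\gamma$ has an endpoint in $B$ if and only if $\gamma'$ has.
\item A segment $\gamma$ meeting $N$ is open below $N$ if and only if $\overline\gamma$ contains an element below $N$ which is avoided by some maximal chain meeting $N$.
\item Suppose that the same elements lie below $N$ in both posets, and that $\gamma,\gamma'$ meet $N$. Then $\gamma$ is open below (above) $N$ if and only if $\gamma'$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\gamma$ misses $B$, the part in $B$ of a chain through $\gamma$ can be changed freely. No element lies on all maximal chains of $B$, so $\overline\gamma$ misses $B$. If $\gamma$ meets $B$ without an endpoint there, then $\overline\gamma\cap B=\gamma\cap B\subset U_2$. So the two conditions say that $\overline\gamma$ meets $B$ and $B\cap U_1$, respectively.

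(2) If $\gamma$ starts in $N$ or $d(N)=1$, the part below $N$ of a chain through $\gamma$ is arbitrary, so there is no such element. Otherwise $\gamma$ contains an entrance, and a maximal chain meeting $N$ through a different entrance avoids one of its elements.

(3) This follows from (2) and its dual.
\end{proof}

\subsection{Gallai's decomposition}
A \emph{module} of a graph is a non-empty vertex set such that each vertex outside it is adjacent to all or none of its vertices. A module is \emph{strong} if every module meeting it contains it or is contained in it. The strong modules form a tree under inclusion. The children of a strong module $M$ with $|M|\geq2$ partition $M$, and we call them its \emph{blocks}.

\begin{theorem}[Gallai \cite{Gal67}, see \cite{Kel85}]
The quotient graph on the blocks of $M$ is edgeless, complete or prime. In the complete case the blocks are the connected components of the complement graph on $M$. Prime means that there are at least four vertices and no modules other than singletons and the whole set.

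Strong modules of the comparability graph of a poset are autonomous. A prime comparability graph has exactly two transitive orientations, which are opposite.
\end{theorem}

The posets $R$ and $R'$ have the same tree, and each is determined by the orders it induces on the quotients. We go down the tree from the root and make these orders agree. Suppose that they agree for all ancestors of $M$. Then the same elements lie below $M$ in both posets. We use only moves inside $M$, which affect only the quotients of $M$ and its descendants. For an edgeless quotient there is nothing to do, so Proposition~\ref{prop:orient} follows from the next two lemmas.

\subsection{Prime quotients}

\begin{lemma}
If the quotient of $M$ is prime and its two orders differ, then one twist or flip makes them agree.
\end{lemma}

\begin{proof}
The two orders are opposite. A block containing a marked element would be minimal in both or maximal in both, hence isolated, which a prime graph does not allow. So $M$ consists of unmarked elements. It is wide, since no vertex of a prime graph is adjacent to all others. If $d(M)=u(M)=1$, twist $M$. Otherwise we may assume by duality that $u(M)\geq2$.

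Let $B$ be maximal in $R$ among the blocks meeting $U_1$, and let $q$ be maximal in $B\cap U_1$. A segment $\gamma$ starting at $q$ is open above $M$. By Lemma~\ref{lem:shared}, $\gamma'$ ends above $M$ and starts at an order element $q'\in M$. Every chain in the common bundle contains $q$ and $q'$. Its elements in $M$ above $q$ in $R$ are inner elements of $\gamma$, so $q'\preceq q$. Likewise $q\preceq'q'$.

The part of such a chain below $q$ in $R$ is arbitrary, and so is its part below $q'$ in $R'$. Hence every maximal chain through one of $q,q'$ contains the other. If $q'$ lay in a block $B'\neq B$, then $\{B,B'\}$ would be a module of the quotient. So $q'\in B$.

Let $D$ and $E$ be the sets of elements of $M$ below and above $B$ in $R$. Every maximal chain of $D$ is the trace of a chain through $\gamma$. In $R'$ the set $D$ lies above $q'$, so this trace always equals $\gamma'\cap D$. Thus $D$ is a chain contained in $U_2$. Exchanging $R$ and $R'$ gives the same for $E$.

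In particular no block below $B$ meets $U_1$. So the blocks meeting $U_1$ are pairwise incomparable, and the argument applies to each of them. Flip $M$ with these blocks as $B_1,\dots,B_k$, where $k=0$ if there are none.
\end{proof}

\subsection{Complete quotients}

\begin{lemma}
If the quotient of $M$ is complete, its two orders can be made to agree by twists, flips and isomorphisms which move only elements of $M$.
\end{lemma}

\begin{proof}
In both posets $M$ is an ordinal sum of its blocks. A block containing a marked element is lowest in both or highest in both. Let $N$ be the union of the other blocks. Each of them is wide or a single element.

We show how to give $N$ the same lowest block in both posets. We then remove this block from $N$ and repeat. Thus we may assume throughout that the blocks of $M$ below $N$ are the same, and in the same order, in $R$ and $R'$. Unless stated otherwise, positions refer to $R$ and openness refers to $N$.

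Let $B$ be the lowest block of $N$ in $R'$. If it is a chain element, slide it to the bottom of $N$ as in Example~\ref{ex:slide}. Otherwise slide all blocks of $N$ which are chain elements to the top of $N$, and let $N_0$ be the union of the remaining blocks. Let $F$ be the lowest block of $N$, and assume $F\neq B$. If both are single order elements, interchanging them is an isomorphism which preserves all hypotheses. Three cases remain.

\smallskip\noindent\textbf{Case 1: exactly one of $B,F$ is wide.}
We show that this cannot occur. The argument is symmetric in $R$ and $R'$, so let $B=\{q\}$ and let $F$ be wide. No segment of $R'$ starting below $N$ meets $F$, since it cannot pass $q$. By Lemma~\ref{lem:shared}, a segment of $R$ entering $F$ from below is not open below. So $N$ has a unique entrance $a\ra p_1\ra\dots\ra p_r$ in $R$.

Saturation gives $d'(N)=d'(q)\geq2$. Let $\gamma'$ be a segment of $R'$ ending at $q$. By Lemma~\ref{lem:shared}(2), $\overline\gamma$ contains an element $y$ below $N$ which is avoided by some maximal chain meeting $N$. All chains through $\gamma$ contain $q$, hence the entrance. As $y$ is not in the entrance, $y\prec a$. So $a$ is an order element, and $\gamma$ lies weakly above or weakly below $a$.

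If $\gamma$ were weakly above $a$, then $y$ would lie on every maximal chain through $a$, contrary to its choice. So $\gamma$ is weakly below $a$, and $q$ lies on every maximal chain through $a$. Hence $\cB(a)=\cB(q)$, and $\{a,q\}$ is a module. As $M$ is strong, $a\in M$, and then all $p_i\in M$. The elements $a,p_1,\dots,p_r$ lie on every maximal chain of $M$, so they are the blocks directly below $N$. They are therefore also the blocks directly below $N$ in $R'$. This gives $d'(N)=1$, a contradiction.

\smallskip\noindent\textbf{Case 2: $B,F$ are wide and $d(N)\geq2$.}
Suppose that some block from $F$ up to $B$ meets $U_1$, and let $X$ be the lowest such block. There is a segment $\gamma$ starting below $N$ and ending in $X$. It meets $F$ and is open below, so the same holds for $\gamma'$. Since $B\prec'F$, the segment $\gamma'$ meets $B$ without an endpoint there. Then so does $\gamma$, which is impossible because $X\preceq B$.

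Hence the blocks from $F$ up to $B$ lie in $U_2$. Flip their union with $k=0$.

\smallskip\noindent\textbf{Case 3: $B,F$ are wide and $d(N)=1$.}
If $B$ meets $U_1$, put $Z=B$. Otherwise let $Z$ be the union of the maximal run of consecutive wide blocks of $N$ which contains $B$ and lies in $U_2$. We claim that $d(Z)=1$ or $u(Z)=1$.

Suppose not. Then a wide block $X$ of $N$ lies directly below $Z$. Moreover, either (a) a wide block $Y$ of $N$ lies directly above $Z$, or (b) $Z$ is at the top of $N_0$ and $u(N)\geq2$. We apply Lemma~\ref{lem:shared}, recalling that $B$ is lowest in $R'$.

Assume that $B$ meets $U_1$. In (a), some segment ending in $B$ meets $X$ but not $Y$, and some segment starting in $B$ meets $Y$ but not $X$. In $R'$, however, a segment meeting $B$ and the higher of $X,Y$ also meets the lower. In (b), some segment starting in $B$ is open above and misses $X$. In $R'$, however, a segment meeting $B$ and ending above $N$ meets $X$.

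Assume that $B\subset U_2$. Then $X$ meets $U_1$, and in (a) so does $Y$. Take a segment $\gamma$ which starts in $X$, crosses $Z$, and ends in $Y$ in (a) or above $N$ in (b). Then $\gamma'$ meets $B$ without an endpoint there, so it starts below $N$. It has an endpoint in $X$, and a further endpoint in $Y$ or above $N$. This makes three endpoints, and the claim is proved.

By flipping part of $Z$ if necessary, we can therefore arrange that $d(B)=1$ or $u(B)=1$. If $B$ is now lowest, we are done. If $u(B)=1$, twist the union of the blocks of $N$ up to $B$.

Otherwise $B$ lies directly above a block of $N$ which is an order element $q$. Let $W$ be the union of the maximal run of consecutive wide blocks of $N$ starting with $B$. Suppose that $u(W)\geq2$. Then $W$ is at the top of $N_0$, and its last block is met by a segment which is open above. Any two consecutive blocks of $W$ are met by a common segment. Both properties carry over to $R'$, where no segment passes $q$. So all of $W$ lies above $q$ in $R'$, contradicting the choice of $B$.

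Hence $d(W)=u(W)=1$. Twisting $W$ gives $u(B)=1$, and we finish as before.
\end{proof}

\section{Isomorphic polytopes}\label{sec:iso}

\subsection{Unimodular equivalence}
By Proposition~\ref{prop:facets}, the following theorem covers all marked chain-order polytopes.

\begin{theorem}\label{thm:main}
Let $R,R'$ be normal forms. Then $\CO(R)\cong\CO(R')$ if and only if switches, shifts, reflections, twists and flips transform $R$ into a decomposed poset isomorphic to $R'$. If $R$ and $R'$ are saturated, no switches are needed, and these conditions hold if and only if there is a height-preserving correspondence from $R$ to $R'$.
\end{theorem}

\begin{proof}
Switching non-star order elements one at a time makes any normal form saturated, so assume that both are saturated. A unimodular equivalence gives a height-preserving correspondence by Proposition~\ref{prop:corr}. Such a correspondence gives a sequence of shifts, reflections, twists and flips by Propositions~\ref{prop:marks} and~\ref{prop:orient}. Any sequence of moves gives a unimodular equivalence by Proposition~\ref{prop:moves}.
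\end{proof}

\subsection{The star criterion}
A normal form is \emph{prime} if every autonomous set of unmarked elements is a singleton or consists of all unmarked elements of a component.

\begin{theorem}\label{thm:prime}
Let $R,R'$ be prime normal forms. Then $\CO(R)\cong\CO(R')$ if and only if, after shifts and reflections, some isomorphism of the marked posets maps $\St(R)$ onto $\St(R')$.
\end{theorem}

\begin{proof}
We first show that switches preserve $\St(R)$. Switch an order element $w$ with, say, $d(w)=1$, and let $z$ be the start of its entrance. For the remaining order elements, $d$ and $u$ are unchanged, except that $u(z)$ grows by $u(w)-1$ if $z\in U_1$. This can matter only if $u(z)=1$. But then the segment from $z$ to $w$ is autonomous, so it contains all unmarked elements of its component, and $u(w)=1$ by (N1).

Hence $R$ can be switched to a saturated normal form with $U_1=\St(R)$, and likewise $R'$. A non-trivial twist or flip reverses the set of all unmarked elements of a component, and this set is autonomous. By (N1) the component then has only two marked elements, so the move agrees up to isomorphism with a reflection and a shift. Now apply Theorem~\ref{thm:main}.
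\end{proof}

\begin{remark}
By Proposition~\ref{prop:facets}, moving any $q$ from $U_1$ to $U_2$ in a normal form increases the number of facets by $(d(q)-1)(u(q)-1)$, as in \cite{FF16,FFLP20}. So nested decompositions give equivalent polytopes exactly when the elements of their difference can be switched one after another. For admissible decompositions this is the criterion of \cite{FF16}, read in the normal form.

The normal form is needed here, because regularity as defined in the arXiv version of \cite{FF16} still allows redundant cover relations (compare \cite{Peg18}). Take the covers $0\ra y_1,y_2\ra p\ra1$, $p\ra q$ and $2\ra q\ra3$, where numbers denote marked elements. Then $p$ has two upper and two lower covers. The cover $p\ra q$ disappears in the normal form, and $U_1=\{q\}$ and $U_1=\{p,q\}$ give equivalent polytopes.
\end{remark}

\subsection{Unmarked posets}
Adjoining to a poset $P$ a least element of value $0$ and a greatest element of value $1$ gives its \emph{chain-order polytopes}. They include Stanley's $\mathcal O(P)$ and $\mathcal C(P)$.

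\begin{corollary}
For chain-order polytopes, Theorem~\ref{thm:main} is also the classification up to combinatorial equivalence. In particular, for posets $P$ and $Q$, the polytopes $\mathcal O(P)$ and $\mathcal C(Q)$ are combinatorially equivalent if and only if $P$ has no induced subposet $X$ and the comparability graphs of $P$ and $Q$ are isomorphic.
\end{corollary}

\begin{proof}
All heights are $1$, so by \eqref{eq:height} each $s_f$ takes only the values $0$ and $1$ on vertices. The image of the polytope under $x\mapsto(s_f(x))_{f\in\cF}$ is thus determined by the vertex-facet incidences. This map is a unimodular equivalence onto its image, because each coordinate is an integral affine combination of the $s_f$. This proves the first assertion.

If $\mathcal O(P)\cong\mathcal C(Q)$, Theorem~\ref{thm:main} shows that the comparability graphs are isomorphic, and then $\mathcal C(P)\cong\mathcal C(Q)$. Both directions now follow from the theorem of Hibi and Li \cite{HL16} stated in the introduction.
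\end{proof}

For general markings combinatorial equivalence is coarser, and we do not classify it.

\section{Complexity}\label{sec:GI}

Let $R$ be a saturated normal form, and let $\Delta$ be the simplicial complex of all subsets of the sets $\overline\gamma$. The bundle of $\gamma$ consists of the maximal chains containing $\overline\gamma$. By Lemma~\ref{lem:sat}, the sets $\overline\gamma$ are the maximal faces of $\Delta$. So $\Delta$ and the comparability graph determine the bundles of segments.

\begin{lemma}\label{lem:six}
The minimal non-faces of $\Delta$ have at most six elements. The faces with at most six elements can be listed in polynomial time.
\end{lemma}

\begin{proof}
A minimal non-face with $m\geq7$ elements is a chain $v_1\prec\dots\prec v_m$. By minimality, some maximal chain through $v_2$ avoids $v_1$, and some maximal chain through $v_{m-1}$ avoids $v_m$. So if $\overline\gamma$ contains $v_1,v_2,v_{m-1},v_m$, then $\gamma$ starts strictly below $v_2$ and ends strictly above $v_{m-1}$.

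For $2\leq t\leq m-2$, choose such a segment $\gamma_t$ with $v_t,v_{t+1}\in\overline{\gamma_t}$. These two elements are inner elements of $\gamma_t$. In $\gamma_2$, replace the part from $v_2$ to $v_{m-1}$ by the concatenation of the parts of the $\gamma_t$ from $v_t$ to $v_{t+1}$. The resulting segment $\gamma$ has all $v_i$ in $\overline\gamma$, a contradiction.

A set $S$ is a face if and only if there are $a\prec b$ in $A\cup U_1$ with three properties. Each $v\in S$ with $v\preceq a$ lies on all maximal chains through $a$. Each $v\in S$ with $v\succeq b$ lies on all maximal chains through $b$. Some segment from $a$ to $b$ contains the other elements of $S$. All three are reachability questions in the Hasse diagram.
\end{proof}

\begin{theorem}
Deciding whether two decomposed posets have unimodular equivalent polytopes is polynomial-time Turing equivalent to graph isomorphism. The same holds for two admissible decompositions of one marked poset with values $0,1$.
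\end{theorem}

\begin{proof}
Saturated normal forms can be computed in polynomial time. By Theorem~\ref{thm:main} it suffices to compare their components. To a component attach the structure consisting of its comparability graph, its sets of order, chain, minimal and maximal elements, its marking shifted to have minimum $0$, and the faces of $\Delta$ with at most six elements. By Theorem~\ref{thm:main}, Proposition~\ref{prop:moves} and Lemma~\ref{lem:six}, two components give equivalent polytopes exactly when the structure of the first, or of its reflection, is isomorphic to that of the second. Isomorphism of such relational structures reduces to graph isomorphism \cite{Mil79}.

Conversely, let $G,G'$ be non-empty graphs. After adding three universal vertices to each, we may assume that all degrees are at least $3$. Let $Q_G$ be the ordinal sum of the vertex-edge incidence poset of $G$, a single element $q$, and a two-element antichain. Its comparability graph determines $G$: cancel the last two summands in the complement graph to get the subdivision of $G$, whose original vertices are those of degree at least $3$.

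Adjoin marked elements $0$ and $1$ to $Q_G\sqcup Q_{G'}$, and consider the admissible decompositions $(Q_G,Q_{G'})$ and $(Q_{G'},Q_G)$. If $G$ and $G'$ are isomorphic, the polytopes are equivalent. For the converse, note that $q$ is a star element whenever it is an order element. So after saturation each of the two normal forms has exactly one component without order elements. A correspondence must match these components, so $G$ and $G'$ are isomorphic.
\end{proof}

\section{Example: the Gelfand-Tsetlin poset}\label{sec:GT}

Write the elements of $P_n$ as pairs $(k,j)$ with $0\leq k\leq j\leq n$; this is $p_{j-k,j}$ in the notation of \cite{FF16}. The element $(k,j)$ is covered by $(k-1,j)$ and $(k,j-1)$ whenever these exist. The marked elements are the $(k,k)$, with values $\lambda_0>\dots>\lambda_n$. The normal form is connected, and it only cuts each $(k,k)$ with $0<k<n$ into a minimal and a maximal copy. Call $\lambda$ \emph{symmetric} if $\lambda_k+\lambda_{n-k}$ is independent of $k$. Put
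$$S=\{(k,j)\mid 0<k<j<n\},\qquad\iota(k,j)=(n-j,n-k).$$

\begin{theorem}\label{thm:GT}
Let $n\geq2$. We have $\CO_{U_1,U_2}(\lambda)\cong\CO_{V_1,V_2}(\lambda)$ if and only if $U_1\cap S=V_1\cap S$, or $\lambda$ is symmetric and $\iota(U_1\cap S)=V_1\cap S$. The number of classes is $t_n$ for symmetric $\lambda$ and $2^{\binom{n-1}2}$ otherwise. In both cases exactly $2^{n-2}$ classes come from admissible decompositions.
\end{theorem}

\begin{proof}
Let $M$ be an autonomous set of unmarked elements, and take $(k,j)\in M$ with $j-k$ least. Its lower cover $(k+1,j)$ lies outside $M$, so it is covered by every minimal element of $M$. Its only other possible cover is $(k+1,j-1)\notin M$. So $(k,j)$ is the least element of $M$, and dually the greatest. Hence the normal form is prime.

Elements of $S$ have two upper and two lower covers. The elements below $(k,n)$ form a chain, and so do those above $(0,j)$. So the set of star elements is $U_1\cap S$.

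An unmarked element $(k,j)$ is determined by the largest value $\lambda_j$ below it and the smallest value $\lambda_k$ above it. Thus the only automorphism preserving the marking up to a shift is the identity. An isomorphism with a shifted reflection exists exactly when $\lambda$ is symmetric, and it is $\iota$. The criterion follows from Theorem~\ref{thm:prime}.

The set $S$ has $\binom{n-1}2$ elements, and $\iota$ fixes $\lfloor(n-1)/2\rfloor$ of them. So $\iota$ has $\lfloor(n-1)^2/4\rfloor$ orbits on $S$, and $t_n$ orbits on its subsets.

For admissible decompositions, $U_1\cap S$ runs through the filters of $S$. As $S$ is a shifted staircase with $n-2$ rows, there are $2^{n-2}$ of them. The map $\iota$ sends filters to ideals, and only $\emptyset$ and $S$ are both. So $\iota$ identifies no two distinct filters.
\end{proof}

\begin{corollary}
The polytopes $\CO_{U_1,U_2}(\lambda)$ of $P_n$ define exactly $t_n$ toric varieties up to isomorphism. For $n=2,\dots,6$ these numbers are $1,2,6,40,544$.
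\end{corollary}

\begin{proof}
Normal toric varieties are isomorphic if and only if their lattice fans are \cite{Ber03}. By the Minkowski decomposition of \cite{FFP20}, $\CO_{U_1,U_2}(\lambda)$ is a translate of
$$\sum_{i=1}^n(\lambda_{i-1}-\lambda_i)\,\CO_{U_1,U_2}(\omega_i),$$
where $\omega_i=(1,\dots,1,0,\dots,0)$ has $i$ ones. So the fan does not depend on the strictly decreasing $\lambda$, and we take the symmetric marking $\lambda=(n,\dots,1,0)$.

For this marking a maximal chain of height $h$ in the normal form has $2h-1$ unmarked elements. Hence every correspondence preserves heights. By Proposition~\ref{prop:corr} and Theorem~\ref{thm:main}, two of the fans are isomorphic exactly when the polytopes are unimodular equivalent. Now apply Theorem~\ref{thm:GT}.
\end{proof}

\end{document}
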